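\documentclass[12pt]{article}
\usepackage{amsmath}
\def\R{\mathbf{R}}
\def\C{\mathbf{C}}
\def\V{\mathcal{V}}
\def\Ima{\mathop{\mathrm{Im}}}
\def\Rea{\mathop{\mathrm{Re}}}
\begin{document}
\title{Short proofs for the PT-symmetric quartic family}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
We give short proofs of the two theorems of Eremenko and Gabrielov
on the two-parametric PT-symmetric quartic. Their criterion for $J$ to be
an integer, in terms of Nevanlinna parameters, is the imaginary part of
one identity for Stokes multipliers. Reality of the spectrum for $J\leq 1$
follows from the symmetry of two tridiagonal matrices.
\end{abstract}

\section{The quartic family and its spectrum}\label{intro}

Let $b$ and $J$ be real numbers. This note concerns the eigenvalue problem
\begin{equation}\label{oper}
-y''+(z^4-2bz^2+2Jz)y=\lambda y,\qquad
y(te^{\pm\pi i/3})\to 0,\quad t\to+\infty.
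\end{equation}
Putting $z=i\zeta$ and reversing the sign of $\lambda$, one obtains the
PT-symmetric oscillator
$w''+(\zeta^4+2b\zeta^2+2iJ\zeta+\lambda)w=0$
of Bender and Boettcher \cite{BB}. They found that for a positive integer $J$
part of the spectrum is algebraic. This is the quasi-exactly solvable (QES)
part, whose eigenfunctions are polynomial multiples of $e^h$, where
$$h(z)=z^3/3-bz.$$

For certain $b$ and $J$, the spectrum coincides with that of a Hermitian
oscillator \cite{BG,Bm}. Shin \cite{Shin}, building on the method of
Dorey, Dunning and Tateo \cite{DDT}, showed that it is real whenever $J\leq 0$.
Eremenko and Gabrielov \cite{EG} enlarged this range.
\vspace{.1in}

\noindent
{\bf Theorem 1.} {\em If $J\leq 1$, then problem (\ref{oper}) has only real
eigenvalues.}
\vspace{.1in}

The principal theorem of \cite{EG}, Theorem 2 below, tells from the
Nevanlinna parameters of a real eigenvalue whether $J$ is an integer.
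The original proofs of these theorems use Nevanlinna's inverse theory,
a classification of line complexes, the Darboux transform, degeneration to
the harmonic oscillator, and continuation of eigenvalues in the parameters.

The proofs given here use none of these. The parameters stay fixed, and the
only result we quote is the classical asymptotic expansion of solutions
at infinity. The classification in \cite{EG} also supplies charts on the
spectral locus for integer $J$. These charts do not enter the statement of
either theorem, and we do not derive them.

Section \ref{parameters} recalls the asymptotic expansion and states Theorem 2,
which is proved in section \ref{stokes}. Theorem 1 is proved in section
\ref{reality}, independently of section \ref{stokes}.
Section \ref{beyond} is a complement: the same argument bounds the
number of non-real eigenvalues when $J>1$.

\section{Subdominant solutions and Nevanlinna parameters}\label{parameters}

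The material of this section is standard, see \cite{Sibuya}. Let
$$S_j=\{z:|\arg z-\pi j/3|<\pi/6\},\qquad \epsilon_j=(-1)^{j+1}.$$
We use Sibuya's theorem \cite[Theorem 6.1]{Sibuya}, applied after rotation of
$z$ by the angle $\pi j/3$.
\vspace{.1in}

\noindent
{\em For every $\lambda\in\C$ and every integer $j$, the differential equation
in (\ref{oper}) has an entire solution $y_j$ with an asymptotic expansion
\begin{equation}\label{asymp}
y_j(z)\sim z^{\epsilon_jJ-1}e^{\epsilon_jh(z)}
\left(1+p_{j,1}z^{-1}+p_{j,2}z^{-2}+\ldots\right),\quad z\to\infty,
\end{equation}
uniformly in closed subsectors of $|\arg z-\pi j/3|<\pi/2$.
The power of $z$ is defined by this range of $\arg z$.}
\vspace{.1in}

\noindent
(Sibuya treats all degrees at once and expands in powers of $z^{-1/2}$.
In our case the first half-integer term of the series would produce a term
in the equation which nothing cancels, so there are no such terms.)

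On rays from the origin, $y_j$ tends to $0$ in $S_j$ and to $\infty$ in
$S_{j\pm1}$. So $y_j$ and $y_{j\pm1}$ are linearly independent, and the
only solutions that tend to $0$ on the bisector of $S_j$ are
the multiples of $y_j$. Write $y_{j+1}=\gamma y_{j-1}+\sigma_jy_j$ and
divide by $y_{j-1}$. In $S_j$ we have $y_{j+1}/y_{j-1}\to1$ and
$y_j/y_{j-1}\to0$. Hence $\gamma=1$, that is
\begin{equation}\label{three}
y_{j+1}=y_{j-1}+\sigma_jy_j.
\end{equation}
The numbers $\sigma_j$ are the Stokes multipliers. A number $\lambda$ is an
eigenvalue exactly when $y_1$ and $y_{-1}$ are proportional. By (\ref{three})
they are then equal, and we take
\begin{equation}\label{eigen}
y=y_1=y_{-1}
\end{equation}
as the eigenfunction.

Now let the eigenvalue $\lambda$ be real. Then the reflection
$u(z)\mapsto\overline{u(\overline z)}$ maps solutions to solutions.
Each $y_j$ is determined by its leading term on the bisector of $S_j$,
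so the reflection fixes $y_0$ and interchanges $y_1$ with $y_{-1}$. It also fixes
$e^{-\pi iJ}y_3$, whose leading term on the ray $\arg z=\pi$ is
$-|z|^{J-1}e^{h(z)}$. Thus
\begin{equation}\label{real}
y_0,\quad y\quad\mbox{and}\quad e^{-\pi iJ}y_3
\quad\mbox{are real on the real line.}
\end{equation}

The {\em normalized Nevanlinna function} is $f=y/y_0$. Its limits along rays
in $S_2$ and $S_3$ are called the {\em Nevanlinna parameters} and are denoted by
$$c\in\C\cup\{\infty\}\quad\mbox{and}\quad a\in\R\cup\{\infty\},$$
respectively. As usual, $\overline{\infty}=\infty$. In \cite{EG},
$f$ is defined up to a non-zero real factor, which has no effect on
the following statement.
\vspace{.1in}

\noindent
{\bf Theorem 2.} {\em For every real eigenvalue of (\ref{oper}), the following
are equivalent:

(i) $J$ is an integer;

(ii) $a=0$ or $c=\overline c$.}

\section{Stokes multipliers and integer $J$}\label{stokes}

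{\em Proof of Theorem 2.} By (\ref{three}) and (\ref{eigen}),
\begin{equation}\label{steps}
y_2=y_0+\sigma_1y,\qquad
y_3=y+\sigma_2y_2=(1+\sigma_1\sigma_2)y+\sigma_2y_0.
\end{equation}
According to (\ref{real}), the coordinates of $e^{-\pi iJ}y_3$ in the basis
$y,y_0$ are real. These coordinates are
$$\alpha=e^{-\pi iJ}(1+\sigma_1\sigma_2),\qquad\beta=e^{-\pi iJ}\sigma_2,$$
and they satisfy
\begin{equation}\label{key}
\alpha-\beta\sigma_1=e^{-\pi iJ}.
\end{equation}
The imaginary part of (\ref{key}) is
\begin{equation}\label{sine}
\beta\,\Ima\sigma_1=\sin\pi J.
\end{equation}
So $J$ is an integer if and only if $\beta=0$ or $\sigma_1$ is real.

It remains to compute $c$ and $a$. In $S_2$ we have $y_2/y\to0$, so
$1/f=y_2/y-\sigma_1\to-\sigma_1$. In $S_3$ we have $y_3/y_2\to0$, and
(\ref{steps}) gives
$$\frac{y}{y_2}\to-\sigma_2,\qquad
\frac{y_0}{y_2}=1-\sigma_1\frac{y}{y_2}\to1+\sigma_1\sigma_2.$$
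These two limits cannot both vanish. Therefore, as points of the Riemann sphere,
$$c=-1/\sigma_1,\qquad a=-\beta/\alpha.$$
Thus $\beta=0$ means that $a=0$, and $\sigma_1$ is real exactly when
$c=\overline c$. This proves the theorem.
\vspace{.1in}

In fact (\ref{key}) determines $J$ modulo $1$ at every real eigenvalue:
$$\arg(1-a/c)\equiv-\pi J\pmod\pi\qquad\mbox{if}\quad a\neq\infty,$$
and $\arg c\equiv\pi J\pmod\pi$ if $a=\infty$.

Identity (\ref{key}) is a real form of the classical relation between Stokes
multipliers and formal monodromy \cite{Sibuya}. The reflection lets us stop
after half a turn around infinity. The link between multipliers and asymptotic
values is also well known \cite{Sibuya,Masoero}. The Stokes data of our equation
are studied in \cite{BCG} in connection with Painlev\'e II, and cross-ratios
of subdominant solutions are applied to odd PT-symmetric potentials in
\cite{Ramond}.

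\section{Half-plane $J\leq1$}\label{reality}

In this section $\lambda$ is any complex eigenvalue, and $y$ is as in
(\ref{eigen}). Put
$$k=1-J,\qquad D=\frac{d}{dz},\qquad K=z^2D+kz.$$
The substitution $y=ve^h$ turns the differential equation into
\begin{equation}\label{H}
Hv=-(\lambda+b^2)v,\qquad\mbox{where}\quad H=D^2-2bD+2K.
\end{equation}
We will write down a Hermitian form for which both $D$ and $K$ are symmetric.

The function $w=(z-1)/(z+1)$ maps the half-plane $\Rea z>0$ onto the unit disk.
In this half-plane we set
$$e_n(z)=(z+1)^{-k}w^n,\qquad n\geq0.$$
Let $\V$ be the space of all series $u=\sum_{n\geq0}u_ne_n$ whose coefficients
are $O(n^{-p})$ for every $p$.
\vspace{.1in}

\noindent
{\bf Lemma 1.} {\em The function $v=ye^{-h}$ belongs to $\V$.}
\vspace{.1in}

{\em Proof.} The function $F(w)=(z+1)^kv(z)$ is analytic at every point of
the closed unit disk other than $w=1$, which corresponds to $z=\infty$.
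Since $y=y_1=y_{-1}$, formula (\ref{asymp}) shows that $F=(1+1/z)^kz^kv$
has an asymptotic expansion in non-negative integer powers of
$1/z=(1-w)/(1+w)$, valid in closed subsectors of $|\arg z|<5\pi/6$.
This sector is wider than the half-plane. So by Cauchy's estimates the expansion
may be differentiated with respect to $1/z$ any number of times for
$\Rea z\geq0$. Hence $F$ is $C^\infty$ on the closed disk, and
its Taylor coefficients $v_n$ are $O(n^{-p})$ for every $p$.
This proves the lemma.
\vspace{.1in}

For $u=\sum u_ne_n$ and $v=\sum v_ne_n$ in $\V$, we define
$$\langle u,v\rangle=\sum_{n\geq0}\omega_nu_n\overline{v_n},\qquad
\omega_n=\frac{n!}{\Gamma(n+k)},$$
with $\omega_n=0$ at the poles of $\Gamma$. The weights are real and grow at
most like a power of $n$, so the series converges absolutely. They satisfy
\begin{equation}\label{weights}
(n+k)\,\omega_{n+1}=(n+1)\,\omega_n.
\end{equation}

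\noindent
{\bf Lemma 2.} {\em The operators $D$ and $K$, and therefore $H$,
map $\V$ into itself and are symmetric with respect to this form.}
\vspace{.1in}

{\em Proof.} We have $1-w=2/(z+1)$, $1+w=2z/(z+1)$ and $Dw=2/(z+1)^2$.
Differentiation gives
\begin{align*}
2De_n&=n\,e_{n-1}-(2n+k)\,e_n+(n+k)\,e_{n+1},\\
2Ke_n&=n\,e_{n-1}+(2n+k)\,e_n+(n+k)\,e_{n+1}.
\end{align*}
Both matrices are real and tridiagonal, with entries $O(n)$, so they preserve
$\V$. For either operator $T$, symmetry reduces to the equalities
$\langle Te_n,e_{n+1}\rangle=\langle e_n,Te_{n+1}\rangle$, and these are
(\ref{weights}). This proves the lemma.
\vspace{.1in}

{\em Proof of Theorem 1.} By (\ref{H}) and the two lemmas,
\begin{equation}\label{imag}
(\lambda-\overline\lambda)\langle v,v\rangle=0.
\end{equation}
If $J<1$, then $k>0$ and all $\omega_n$ are positive, so $\lambda$ is real.
If $J=1$, then $k=0$, $\omega_n=n$ and $e_0=1$. So either
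$\langle v,v\rangle>0$, or $v$ is constant. In the latter case $Hv=0$ and
$\lambda=-b^2$. In both cases $\lambda$ is real, and the proof is complete.
\vspace{.1in}

The ingredients of this proof have familiar sources. Writing $H$ in terms
of generators of $sl_2$ is the usual explanation of quasi-exact solvability
\cite{Turbiner,BB}. For $k>0$ our form is the invariant scalar product of
the holomorphic discrete series \cite{Bargmann,Puk}. The idea of passing to a
Hermitian problem appears in \cite{BG,Bm}, where it is carried out by
a Fourier transform. The point here is that the boundary conditions
in (\ref{oper}) place the eigenfunctions in $\V$ for every real $J$.

\section{Half-plane $J>1$}\label{beyond}

Lemmas 1 and 2 impose no restriction on $J$. Together with Pontryagin's
dimension count for indefinite forms \cite{Pont}, they give an extension of
Theorem 1 which we have not seen stated elsewhere.
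\vspace{.1in}

\noindent
{\bf Theorem 3.} {\em Let $m\geq0$ be an integer. If $J\leq2m+1$, then
(\ref{oper}) has at most $m$ distinct eigenvalues with $\Ima\lambda>0$.}
\vspace{.1in}

{\em Proof.} Suppose first that $J$ is not a positive integer. Then no $\omega_n$
vanishes, and $\omega_n<0$ exactly when $-2l-1<n+k<-2l$ for some integer $l\geq0$.
Each $l$ accounts for at most one $n$, and $k\geq-2m$ forces $l<m$.
So at most $m$ weights are negative.

If there were $m+1$ eigenvalues in the upper half-plane, the corresponding
functions $v$ would span an $(m+1)$-dimensional subspace of $\V$. The form
vanishes identically on this subspace, because $H$ is symmetric and no two of these
eigenvalues, equal or not, are complex conjugate.
But the subspace contains some $u\neq0$ with $u_n=0$ whenever $\omega_n<0$,
and then $\langle u,u\rangle>0$, a contradiction.

Now let $J$ be a positive integer. Then $\omega_n=0$ for $n<J$ and $\omega_n>0$
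for $n\geq J$. If $\lambda$ is not real, (\ref{imag}) shows that $v$ lies in
the span of $e_0,\ldots,e_{J-1}$. This span is invariant under $H$, since
$n+k=0$ for $n=J-1$. On it, $H$ acts by a real $J\times J$ matrix, which has
at most $[J/2]\leq m$ pairs of non-real eigenvalues. This proves the theorem.
\vspace{.1in}

In the last case $e_n=(z-1)^n(z+1)^{J-1-n}$ is a polynomial for $n<J$.
So we also recover another theorem of Eremenko and Gabrielov \cite{EG2}:
for a positive integer $J$, every non-real eigenvalue belongs to the QES part
of the spectrum.

\end{document}
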